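\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb R^n}
\newcommand{\med}{\operatorname{med}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Fractional embeddings and isoperimetric inequalities]{Fractional Orlicz--Sobolev embeddings\\ and isoperimetric inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On every measurable subset of $\rn$, the relative isoperimetric inequality for the fractional perimeter is shown to imply the corresponding fractional Orlicz--Sobolev inequalities, for all Young functions and with no loss. This is the counterpart, for Gagliardo seminorms, of Maz'ya's theorem on first-order Sobolev spaces. It follows from a rearrangement inequality that reduces the embeddings to one-dimensional Hardy inequalities. For isoperimetric functions of power type, the optimal targets are found in the whole Lebesgue scale and for a wide range of Young functions. In the borderline case, the optimal integrability changes from exponential to double exponential as $p$ crosses $\frac{n-1}{1-s}$. Above this threshold, the bounded sets supporting a $(q,p)$-Sobolev--Poincar\'e inequality are characterized through the measure of balls.
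\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the way in which the geometry of a set $\Omega\subset\rn$ determines the fractional Sobolev embeddings on $\Omega$. The set is only assumed to be measurable. For $s\in(0,1)$ and a Young function $A$, the space $V^{s,A}(\Omega)$ and its seminorm $|\cdot|_{s,A,\Omega}$ are associated with the functional
\begin{equation}\label{modular}
\int_\Omega\int_\Omega A\left(\frac{|u(x)-u(y)|}{|x-y|^s}\right)\frac{dx\,dy}{|x-y|^n}.
\end{equation}
The choice $A(t)=t^p$ gives the Gagliardo seminorm $|\cdot|_{s,p,\Omega}$.

In the first-order theory the answer is classical. Maz'ya \cite{Maz} proved that a relative isoperimetric inequality in $\Omega$ is equivalent to a Sobolev inequality with $p=1$, and that it implies Sobolev inequalities for all $p>1$. This principle was carried over to Orlicz spaces in \cite{Ci96}, and to rearrangement-invariant norms and derivatives of any integer order in \cite{CPS}.

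Less is known for fractional orders. Alberico, Cianchi, Pick and Slav\'ikov\'a \cite{ACPS} found the optimal Orlicz and rearrangement-invariant targets for $V^{s,A}(\Omega)$ when $\Omega$ is $\rn$ or a bounded Lipschitz domain. Their proofs rest on symmetrization and extension. For powers, Zhou \cite{Zh} characterized the domains with the same embeddings as $\rn$ by a measure density condition. John domains, H\"older domains and related classes are treated in Lebesgue norms in \cite{Bes,DD,DIV,Guo}, mostly for variants of the seminorm. Rearrangement estimates are available from the classical isoperimetric profile, for spaces defined by $K$-functionals \cite{MM}, and from lower bounds for the measure of balls \cite{Mar}. For functions on $\rn$ vanishing outside an open set, the Sobolev constants are estimated in \cite{BT} through capacities that depend on $p$.

The perimeter naturally attached to \eqref{modular} is the fractional perimeter \cite{CRS,Vis} relative to $\Omega$,
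\[
P_s(E;\Omega)=\int_E\int_{\Omega\setminus E}\frac{dx\,dy}{|x-y|^{n+s}}.
\]
Isoperimetric inequalities for $P_s$ are equivalent to fractional Sobolev inequalities with $p=1$, see \cite{HV,WW}. The passage to $p>1$ meets an obstruction. In the first-order case one applies H\"older's inequality to $|\nabla u|$ on a set of finite measure. The measure $|x-y|^{-n}dx\,dy$, however, is infinite on $E\times E$ whenever $|E|>0$, and $W^{s,p}$ is not contained in $W^{s,1}$ even on a ball \cite{MS}. Accordingly, the passage from isoperimetric to $L^2$ inequalities for general jump kernels in \cite[Section 2.3]{WW} requires a hypothesis which here reads $\sup_x\int_\Omega|x-y|^{-n}dy<\infty$, and is never fulfilled.

Our main result is that Maz'ya's principle nevertheless holds in full. Let $I_{s,\Omega}$ be the isoperimetric function associated with $P_s(\cdot\,;\Omega)$, and let $w^*$ denote the decreasing rearrangement of $w$. We prove that
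\begin{equation}\label{intro1}
\int_0^{|\Omega|/2}A\Big(c\,\frac{I_{s,\Omega}(t/2)}{t}\big(w^*(t)-w^*(2t)\big)\Big)dt
\le\int_\Omega\int_\Omega A\left(\frac{|w(x)-w(y)|}{|x-y|^s}\right)\frac{dx\,dy}{|x-y|^n}
\end{equation}
for every $\Omega$, every $A$, and every $w\ge0$ that vanishes on half of $\Omega$ (or decays near infinity, if $|\Omega|=\infty$). The constant $c$ depends only on $n$ and $s$. Fractional embeddings on $\Omega$ are thereby reduced to one-dimensional Hardy inequalities of the same form as in the first-order theory. In particular, the single inequality
\begin{equation}\label{intro2}
\min\{|E|,|\Omega\setminus E|\}^{1-\frac1\nu}\le C\,P_s(E;\Omega)
\end{equation}
is equivalent to the whole family of inequalities
\begin{equation}\label{intro3}
\|u-\med(u)\|_{L^{A_\nu}(\Omega)}\le C\|u-\med(u)\|_{L(\widehat A,\nu)(\Omega)}\le C'|u|_{s,A,\Omega}.
\end{equation}
The targets are those of \cite{ACPS}, with $n/s$ replaced by $\nu$. The embeddings of order $s\in(0,1)$ in that paper correspond to $\nu=n/s$, and receive a new proof. To the best of our knowledge, the implication from \eqref{intro2} to \eqref{intro3} is new even for $A(t)=t^2$.

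When $\nu>n/s$, the question of optimality involves an exponent with no first-order analogue,
\begin{equation}\label{p0}
p_0=\frac{n-1}{1-s}\quad\text{if }n\ge2,\qquad p_0=1\quad\text{if }n=1.
\end{equation}
The targets in \eqref{intro3} are optimal in the class of sets obeying \eqref{intro2} whenever the upper index of $A$ is less than $\max\{\nu,p_0\}$. Among powers, this leaves out only the borderline case $p=\nu\ge p_0$. There the integrability is better than the first-order theory suggests: the optimal Orlicz target for $p=\nu$ is
\[
\exp L^{\frac p{p-1}}\ \text{ if }p<p_0,\qquad \exp L^{\frac p{p-2}}\ \text{ if }p=p_0,\qquad \exp\exp L^{\frac p{p-1}}\ \text{ if }p>p_0 .
\]
We also find the optimal rearrangement-invariant targets in these three cases. For other Young functions of index at least $\max\{\nu,p_0\}$, inequalities \eqref{intro3} hold but we do not identify the optimal targets. Finally, for $p(1-s)>n-1$, we give an explicit necessary and sufficient condition for an individual bounded set to support the embedding into $L^q$.

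The idea behind \eqref{intro1} is to apply the isoperimetric inequality to the level sets of a piecewise constant function $v$, built from a truncation of $w$. Around each point we shrink a ball until the function oscillates little in it and the measure of its intersection with $\Omega$ is doubling. All larger scales are paid for by the large values of the difference quotient, and all smaller scales are erased in $v$. The use of doubling balls and of thin boundaries is borrowed from non-homogeneous Calder\'on--Zygmund theory \cite{Tol}, and the truncation method is due to Maz'ya \cite{Maz}. Oscillations of rearrangements are used in the spirit of \cite{MM}.

Section \ref{S:back} collects definitions and known one-dimensional results. Inequality \eqref{intro1} and the reduction principle are established in Section \ref{S:rearr}. Inequalities \eqref{intro3} and their optimality occupy Section \ref{S:emb}, and the borderline case is treated in Section \ref{S:border}. Section \ref{S:single} contains the criterion for an individual set.

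\section{Function spaces and the fractional isoperimetric function}\label{S:back}

Throughout, $n\ge1$, $s\in(0,1)$, and $\Omega\subset\rn$ is measurable with $0<|\Omega|\le\infty$. We set
\[
L=|\Omega|/2,\qquad \sigma=1/p_0\in(0,1],\qquad \Omega(x,r)=\Omega\cap B(x,r),\qquad V(x,r)=|\Omega(x,r)|,
\]
where $B(x,r)$ is an open ball. The measure of the unit ball is $\omega_n$. Variables of integration in $\rn$ always range in $\Omega$, unless otherwise indicated. The letters $C,c$ denote positive constants that may change at each occurrence.

A Young function has the form $A(t)=\int_0^ta(\tau)\,d\tau$, where $a:[0,\infty)\to[0,\infty]$ is non-decreasing, left-continuous, and not identically $0$ or $\infty$ on $(0,\infty)$. The upper Matuszewska--Orlicz index near infinity of a finite-valued $A$ is denoted by $I_\infty(A)$. If $I_\infty(A)<q$, there is $\tau_0>0$ such that
\begin{equation}\label{index}
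A(\lambda t)\le C\lambda^qA(t)\quad\text{for }\lambda\ge1,\ t\ge\tau_0 .
\end{equation}

We refer to \cite{BS} for rearrangement-invariant spaces $Y(\Omega)$ and their representation spaces $\overline Y(0,|\Omega|)$. We shall use three standard facts. Dilations are bounded on these spaces. If $\int_0^tf^*\le\int_0^tg^*$ for all $t$, then $\|f\|\le\|g\|$. A positive linear operator that maps one such space into another is bounded.

On $\Omega\times\Omega$ we consider
\[
d\pi=\frac{dx\,dy}{|x-y|^n},\qquad D^su(x,y)=\frac{|u(x)-u(y)|}{|x-y|^s},
\]
and $(D^su)^*$ is the decreasing rearrangement with respect to $\pi$. The seminorm $|u|_{s,A,\Omega}$ is the Luxemburg norm of $D^su$ in $L^A(\pi)$, and $V^{s,A}(\Omega)$ consists of the measurable functions for which it is finite. When $A(t)=t^p$ we write $p$ in place of $A$.

The \emph{fractional isoperimetric function} of $\Omega$ is
\[
I_{s,\Omega}(t)=\inf\{P_s(E;\Omega):E\subset\Omega,\ t\le|E|\le L,\ |E|<\infty\}\quad\text{for }t\in(0,L).
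\]
Fubini's theorem yields the coarea formula \cite{Vis}
\begin{equation}\label{coarea}
\iint D^sv\,d\pi=2\int_{\mathbb R}P_s(\{v>\tau\};\Omega)\,d\tau .
\end{equation}

Let $\mathcal M_d(\Omega)$ be the set of measurable functions $u$ such that $|\{|u|>\tau\}|<\infty$ for all $\tau>0$. We put $\med(u)=\inf\{\tau:|\{u>\tau\}|\le L\}$ if $|\Omega|<\infty$, and $\med(u)=0$ otherwise. A function $w\in\mathcal M_d(\Omega)$ is called \emph{admissible} if $w\ge0$ and $|\{w>0\}|\le L$. If $u\in\mathcal M_d(\Omega)$, the functions $w=(u-\med(u))_\pm$ are admissible and $D^sw\le D^su$. Hence it suffices to prove our Sobolev inequalities for admissible functions.

The truncation of $w$ between the levels $\alpha\le\alpha'$ is $w_{\alpha,\alpha'}=\min\{(w-\alpha)_+,\alpha'-\alpha\}$. If the intervals $(\alpha_k,\alpha_k')$ are pairwise disjoint, then
\begin{equation}\label{trunc}
\sum_kD^sw_{\alpha_k,\alpha_k'}\le D^sw .
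\end{equation}

Let $\nu>1$, and let $A$ be a Young function such that
\begin{equation}\label{condA}
\int_0\Big(\frac t{A(t)}\Big)^{\frac1{\nu-1}}dt<\infty,\qquad \int^\infty\Big(\frac t{A(t)}\Big)^{\frac1{\nu-1}}dt=\infty .
\end{equation}
Its Sobolev conjugate is $A_\nu=A\circ H^{-1}$, where $H(t)=\big(\int_0^t(\tau/A(\tau))^{\frac1{\nu-1}}d\tau\big)^{1-\frac1\nu}$. The Young function $\widehat A$ has derivative $\widehat a$, defined by
\[
\widehat a^{\,-1}(r)=\bigg(\int_{a^{-1}(r)}^\infty\Big(\int_0^ta(\tau)^{-\frac1{\nu-1}}d\tau\Big)^{-\nu}a(t)^{-\frac\nu{\nu-1}}\,dt\bigg)^{-\frac1{\nu-1}}.
\]
The Orlicz--Lorentz space $L(\widehat A,\nu)$ has norm $\|t^{-1/\nu}u^*(t)\|_{L^{\widehat A}}$. The following results originate in \cite{Ci96,Ci97,Ci04}. We quote them from \cite[Theorems A and B, Propositions D and 4.1]{ACPS}.

\begin{theoremA}
Let $\nu>1$, $b\in(0,\infty]$, and let $A$ satisfy \eqref{condA}. The operator
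\[
H_\nu f(t)=\int_t^bf(r)r^{-1+\frac1\nu}dr
\]
is bounded from $L^A(0,b)$ into $L(\widehat A,\nu)(0,b)$, and the latter space is embedded into $L^{A_\nu}(0,b)$, with constants depending only on $\nu$. These two spaces are the smallest rearrangement-invariant target and the smallest Orlicz target for $H_\nu$ on $L^A(0,b)$. If $b<\infty$ and $I_\infty(A)<\nu$, the norm of $L(\widehat A,\nu)(0,b)$ is equivalent to $\|t^{-1/\nu}f^*(t)\|_{L^A(0,b)}$.
\end{theoremA}

\section{A rearrangement inequality on arbitrary sets}\label{S:rearr}

All constants in this section depend only on $n$ and $s$.

\begin{theorem}{\rm\bf[Isoperimetric rearrangement inequality]}\label{T:rearr}
There exists $c_0=c_0(n,s)>0$ with the following property. Let $\Omega\subset\rn$ be measurable, let $w$ be admissible, and set
\begin{equation}\label{fw}
f_w(t)=c_0\frac{I_{s,\Omega}(t/2)}t\big(w^*(t)-w^*(2t)\big)\quad\text{for }t\in(0,L),
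\end{equation}
and $f_w(t)=0$ for $t\ge L$. Then, for every Young function $A$,
\begin{equation}\label{rearrA}
\int_0^LA(f_w(t))\,dt\le\iint A(D^sw)\,d\pi .
\end{equation}
Moreover,
\begin{equation}\label{major}
\int_0^tf_w^*(r)\,dr\le\int_0^t(D^sw)^*(r)\,dr\quad\text{for }t>0 .
\end{equation}
\end{theorem}

\begin{theorem}{\rm\bf[Reduction principle]}\label{T:red}
Let $\Omega\subset\rn$ be measurable, and let $I$ be a measurable function such that $0<I\le I_{s,\Omega}$ on $(0,L)$. Let $X(0,|\Omega|)$ and $Y(\Omega)$ be rearrangement-invariant spaces. Assume that
\begin{equation}\label{hardy}
\bigg\|\chi_{(0,L)}(t)\int_t^L\frac{f(r)}{I(r)}\,dr\bigg\|_{\overline Y(0,|\Omega|)}\le M\|f\|_{X(0,|\Omega|)}
\end{equation}
for every $f\ge0$. Then, for every $u\in\mathcal M_d(\Omega)$,
\begin{equation}\label{red}
\|u-\med(u)\|_{Y(\Omega)}\le CM\,\|(D^su)^*\|_{X(0,|\Omega|)} .
\end{equation}
If $X=L^A$, the last norm does not exceed $|u|_{s,A,\Omega}$.
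\end{theorem}

\begin{example}
Suppose that $P_s(E;\Omega)\ge h|E|$ for all sets of finite measure $|E|\le L$, where $h>0$. With $I(t)=ht$, inequality \eqref{hardy} holds in $L^p$ with $M=p/h$. We obtain the Cheeger inequality of Neumann type
\[
\|u-\med(u)\|_{L^p(\Omega)}\le C(n,s)\,\frac ph\,|u|_{s,p,\Omega}\quad\text{for }1\le p<\infty .
\]
\end{example}

Two lemmas are needed. The first provides spheres across which $\Omega$ can be cut at small cost.

\begin{lemma}\label{L:cut}
Let $z\in\rn$, $\rho>0$ and $\theta=V(z,7\rho)/\rho^n$. There is a measurable set $S\subset[5\rho,6\rho]$ with $|S|\ge\rho/2$ such that
\begin{equation}\label{thin}
\big|\{x\in\Omega(z,7\rho):\big||x-z|-\xi\big|<\delta\}\big|\le C\theta\rho^{n-1}\delta\quad\text{for }\xi\in S,\ \delta>0 .
\end{equation}
Moreover, for every nonnegative $h\in L^1(\Omega(z,7\rho))$ there is $\xi\in S$ such that
\begin{equation}\label{cut}
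\int_{\Omega(z,7\rho)\setminus\Omega(z,\xi)}h(y)\int_{\Omega(z,\xi)}\frac{dx}{|x-y|^{n+s}}\,dy\le C\rho^{-s}\theta^\sigma\int_{\Omega(z,7\rho)}h\,dy .
\end{equation}
\end{lemma}

\begin{proof}
The image of Lebesgue measure on $\Omega(z,7\rho)$ under $x\mapsto|x-z|$ has mass $\theta\rho^n$. The weak type inequality for its one-dimensional maximal function gives $S$ and \eqref{thin}.

Fix $y$, and let $\xi\in S$ with $\xi\le|y-z|$. The set $\Omega(z,\xi)\cap B(y,\delta)$ is empty unless $|y-z|-\xi<\delta$. It is contained in the set appearing in \eqref{thin}, so its measure is at most $C\min\{\delta^n,\theta\rho^{n-1}\delta\}$. Since $|x-y|^{-n-s}=(n+s)\int_{|x-y|}^\infty\delta^{-n-s-1}d\delta$,
\[
\int_{S\cap(0,|y-z|]}\int_{\Omega(z,\xi)}\frac{dx\,d\xi}{|x-y|^{n+s}}
\le C\int_0^\infty\min\{\delta,\rho\}\min\{\delta^n,\theta\rho^{n-1}\delta\}\frac{d\delta}{\delta^{n+s+1}}\le C\theta^\sigma\rho^{1-s}.
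\]
To check the last inequality, split the integral at $\delta=\theta^{1/(n-1)}\rho$ if $n\ge2$, and at $\delta=\rho$ if $n=1$. Thus \eqref{cut} holds on average over $\xi\in S$.
\end{proof}

The next lemma is the core of the paper. Theorem \ref{T:rearr} only requires inequality \eqref{key}. The finer inequality \eqref{keyfine} is used in Section \ref{S:border}.

\begin{lemma}\label{L:key}
There exists $\eta=\eta(n,s)>0$ with the following property. Let $0<t<L$, and let $u:\Omega\to[0,1]$ be measurable, with $|\{u=1\}|\ge t$ and $|\{u>0\}|\le\min\{2t,L\}$. Given $\lambda>0$, set $R=(\eta/\lambda)^{1/s}$ and
\[
G(\lambda)=\iint(D^su-\lambda)_+d\pi,\quad
\varepsilon=\min\Big\{1,\frac t{R^n}\Big\}+\frac{G(\lambda)}{\lambda t},\quad
T(x)=\int_\Omega\frac{dy}{(R+|x-y|)^{n+s}} .
\]
Then
\begin{equation}\label{keyfine}
I_{s,\Omega}(t/2)\le C\lambda t\,(\varepsilon+\varepsilon^\sigma)+C\int_{\{u>0\}}T\,dx .
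\end{equation}
In particular,
\begin{equation}\label{key}
I_{s,\Omega}(t/2)\le C\big(\lambda t+G(\lambda)\big).
\end{equation}
\end{lemma}

\begin{proof}
Inequality \eqref{key} follows from \eqref{keyfine}, because $\varepsilon^\sigma\le1+\varepsilon$ and $T\le CR^{-s}\le C\lambda$. In proving \eqref{keyfine} we may assume that $G(\lambda)<\infty$. Set
\[
\kappa=4\cdot16^n,\qquad \eta=\frac{\min\{1,16^s-1\}}{64\kappa},
\]
and write $U=\{u>0\}$, $W=\{u>\frac12\}$, $\overline u=\max\{u,\frac12\}$.

\smallskip\noindent\emph{Step 1. Stopping radii.} For $j\ge0$ and $x\in\Omega$, let
\[
r_j=16^{-j}R,\qquad \rho_j=r_{j+1},\qquad \tau_j=\tfrac12-\tfrac14 16^{-js},\qquad \theta_j(x)=V(x,r_j)/r_j^n,
\]
\[
g_j(x)=r_j^{-n-s}\int_{\Omega(x,r_j)}\big(|u(x)-u(y)|-\lambda|x-y|^s\big)_+dy .
\]
Note that $\lambda r_j^s=\eta16^{-js}$. Also set
\[
g(x)=\int_\Omega\frac{(D^su(x,y)-\lambda)_+}{|x-y|^n}\,dy,\qquad \Theta(x)=\min\{1,tR^{-n}\}+\frac{g(x)}\lambda .
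\]
Then $\sum_jg_j\le2g$, and
\begin{equation}\label{Theta}
\int_U\Theta\,dx\le2t\varepsilon .
\end{equation}
Define
\[
X_j=\{x\in\Omega:\ u(x)>\tau_j,\ \ g_j(x)\le\lambda\theta_j(x),\ \ \theta_j(x)\le2\theta_{j+1}(x)\}.
\]
We say that $x$ is \emph{$j$-free} if $u(x)>\frac18$ and, for all $k<j$, one has $u(x)>\tau_k$ and $x\notin X_k$. We claim that
\begin{equation}\label{free}
\sum_{k=0}^j\theta_k(x)\le C\Theta(x)\quad\text{if $x$ is $j$-free.}
\end{equation}
Indeed, for $k<j$, either $\theta_{k+1}(x)<\theta_k(x)/2$, or $\theta_{k+1}(x)\le16^n\theta_k(x)\le16^ng_k(x)/\lambda$. Summing over $k$ bounds the left-hand side of \eqref{free} by $2\theta_0(x)+Cg(x)/\lambda$. Clearly $\theta_0\le\omega_n$. Moreover, if $y\in\Omega(x,R)\setminus U$, then $|u(x)-u(y)|-\lambda|x-y|^s\ge\frac18-\eta\ge\lambda R^s$. Hence $\theta_0(x)\le|U|R^{-n}+g_0(x)/\lambda$, and \eqref{free} follows.

A point of $W$ that lies in no $X_j$ is $j$-free for every $j$. On the other hand, $g(x)<\infty$ and $\theta_k(x)\to\omega_n$ for a.e. $x\in\Omega$. By \eqref{free},
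\begin{equation}\label{ae}
\text{almost every point of $W$ belongs to some $X_j$.}
\end{equation}

\smallskip\noindent\emph{Step 2. Selection of balls.} Let
\[
X_j'=\{x\in X_j:\dist(x,X_k)\ge2\rho_k\text{ for all }k<j\},
\]
and let $N_j$ be a maximal subset of $X_j'$ whose points have mutual distances at least $2\rho_j$. The sets $N_j$ are countable and disjoint. For $z\in N_j$ write $j(z)=j$, $r_z=r_j$, $\rho_z=\rho_j$ and $m_z=V(z,\rho_z)$. We well-order $N=\bigcup_jN_j$ by a relation $\prec$, first according to $j(z)$ and then by an enumeration of each $N_j$. By construction, the balls $B(z,\rho_z)$ are pairwise disjoint, and $B(z,\rho_z)$ does not meet $X_k$ if $k<j(z)$. Furthermore,
\begin{equation}\label{cover}
\text{for each $x\in X_j$ there is $z\in N$ with $j(z)\le j$ and $|x-z|<5\rho_z-3\rho_j$.}
\end{equation}
If $x\in X_j'$, this is a consequence of maximality. Otherwise $|x-x'|<2\rho_k$ for some $x'\in X_k$ with $k<j$. Induction on $j$ then gives $z$ with $j(z)\le k$ and $|x-z|<5\rho_z-\rho_k\le5\rho_z-3\rho_j$.

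The definition of $X_j$ implies that, for $z\in N$,
\begin{equation}\label{osc}
V(z,r_z)\le\frac\kappa2m_z,\qquad \int_{\Omega(z,r_z)}|u-u(z)|\,dy\le2\lambda r_z^sV(z,r_z)\le\kappa\lambda r_z^sm_z .
\end{equation}
By Chebyshev's inequality, the set
\[
K_z=\{x\in\Omega(z,\rho_z):|u(x)-u(z)|\le2\kappa\lambda r_z^s\}
\]
has measure at least $m_z/2$. The choice of $\eta$ ensures that $2\kappa\lambda r_j^s\le\frac1{32}$, and that $2\kappa\lambda r_j^s\le\tau_j-\tau_{j-1}$ for $j\ge1$. Therefore
\begin{equation}\label{K}
\text{the sets $K_z$ are disjoint subsets of $U$, and each point of $K_z$ is $j(z)$-free.}
\end{equation}

\smallskip\noindent\emph{Step 3. The function $v$.} For $z\in N$, let
\[
h_z=|u-u(z)|+\sum_{z'\succ z}|u-u(z')|\chi_{B(z',6\rho_{z'})} .
\]
If $z'\succ z$ and $B(z',6\rho_{z'})$ meets $B(z,7\rho_z)$, then $B(z',\rho_{z'})\subset B(z,14\rho_z)\subset B(z,r_z)$. The sum of $m_{z'}$ over these $z'$ is thus at most $V(z,r_z)$. By \eqref{osc},
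\begin{equation}\label{hz}
\int_{\Omega(z,7\rho_z)}h_z\,dy\le C\lambda r_z^sm_z .
\end{equation}
Let $\xi_z\in[5\rho_z,6\rho_z]$ be the radius given by Lemma \ref{L:cut} for $z$, $\rho_z$ and $h_z$. Partition $\Omega$ into the sets
\[
E_z=\Omega(z,\xi_z)\setminus\bigcup_{z'\prec z}B(z',\xi_{z'}),\qquad E_\infty=\Omega\setminus\bigcup_{z\in N}B(z,\xi_z).
\]
Set $v(x)=\overline u(z)$ and $\rho(x)=\rho_z$ for $x\in E_z$. Set $v(x)=\frac12$ and $\rho(x)=0$ for $x\in E_\infty$. Finally, let $e=|v-\overline u|$.

By \eqref{cover}, every point of $E_z\cap W$ is $j(z)$-free. By \eqref{ae} and \eqref{cover}, $|E_\infty\cap W|=0$, so that $e=0$ a.e. in $E_\infty$. On $E_z$ we have $e\le|u-u(z)|$. Hence \eqref{osc} and \eqref{K} give
\begin{equation}\label{err}
\int_{E_z}e\,dx\le2\kappa\lambda r_z^s|K_z|,\qquad \int_\Omega e\,dx\le\frac{|U|}{32}\le\frac t{16}.
\end{equation}
We now estimate $\iint D^sv\,d\pi$.

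\smallskip\noindent\emph{Step 4. Pairs with $|x-y|\le\max\{\rho(x),\rho(y)\}$.} Only pairs lying in different sets of the partition contribute. By symmetry, we may assume that $x\in E_z$, and that $y\in E_\infty$ or $y\in E_{z'}$ with $z'\succ z$. Then $x\in\Omega(z,\xi_z)$ and $y\in\Omega(z,7\rho_z)\setminus\Omega(z,\xi_z)$. Moreover,
\[
|v(x)-v(y)|\le|\overline u(z)-\overline u(y)|+e(y)\le h_z(y)\quad\text{for a.e. such }y .
\]
For every $x'\in K_z$, properties \eqref{osc}, \eqref{K} and \eqref{free} yield
\[
V(z,7\rho_z)/\rho_z^n\le Cm_z/r_z^n\le C\theta_{j(z)}(x')\le C\Theta(x').
\]
By \eqref{cut}, \eqref{hz}, \eqref{Theta} and H\"older's inequality, these pairs contribute at most
\[
C\lambda\sum_{z\in N}\int_{K_z}\Theta^\sigma dx\le C\lambda\int_U\Theta^\sigma dx\le C\lambda t\varepsilon^\sigma .
\]

\smallskip\noindent\emph{Step 5. Pairs with $|x-y|>\max\{\rho(x),\rho(y)\}$.} We have $|v(x)-v(y)|\le|\overline u(x)-\overline u(y)|+e(x)+e(y)$, and the first term on the right vanishes unless $x$ or $y$ is in $W$. Hence these pairs contribute at most
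\begin{equation}\label{long}
2\int_W\int_{|x-y|>\rho(x)}\frac{|u(x)-u(y)|}{|x-y|^{n+s}}\,dy\,dx+2\sum_{z\in N}\int_{E_z}e(x)\int_{|x-y|>\rho_z}\frac{dy}{|x-y|^{n+s}}\,dx .
\end{equation}
Let $j=j(z)$. For $x\in E_z\cap W$, the first inner integral is at most
\[
g(x)+\lambda\int_{\rho_j<|x-y|<R}\frac{dy}{|x-y|^n}+CT(x)\le g(x)+16^n\lambda\sum_{k=0}^j\theta_k(x)+CT(x).
\]
By \eqref{free}, this does not exceed $C(\lambda\Theta(x)+T(x))$.

Next, let $x\in E_z$ and $x'\in K_z$. Since $|x-x'|<7\rho_z$, the inequality $|x-y|>\rho_z$ implies that $r_z+|x'-y|\le24|x-y|$. The second inner integral in \eqref{long} is therefore at most
\[
C\int_\Omega\frac{dy}{(r_z+|x'-y|)^{n+s}}\le C\sum_{k=0}^jr_k^{-s}\theta_k(x')+CT(x')\le Cr_z^{-s}\Theta(x')+CT(x').
\]
Average over $x'\in K_z$, and use \eqref{err} and the inequality $\lambda r_z^s\le1$. The term of index $z$ in \eqref{long} is then bounded by $C\int_{K_z}(\lambda\Theta+T)$. Altogether, \eqref{long} is at most $C\int_U(\lambda\Theta+T)\le C\lambda t\varepsilon+C\int_UT$.

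\smallskip\noindent\emph{Step 6. Conclusion.} By Steps 4 and 5, $\iint D^sv\,d\pi$ is bounded by the right-hand side of \eqref{keyfine}. By \eqref{err}, the set $Z=\{e\ge\frac18\}$ has measure at most $t/2$. For $\tau\in(\frac58,\frac78)$,
\[
\{u=1\}\setminus Z\subset\{v>\tau\}\subset U\cup Z .
\]
Thus $\{v>\tau\}$ has finite measure, and both this set and its complement in $\Omega$ have measure at least $t/2$. The two sets have the same relative perimeter, so $P_s(\{v>\tau\};\Omega)\ge I_{s,\Omega}(t/2)$. Inequality \eqref{keyfine} now follows from \eqref{coarea}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rearr}]
Let $1/c_0$ be the constant in \eqref{key}. For $t>0$, denote by $w_t$ the truncation of $w$ between $w^*(2t)$ and $w^*(t)$. Suppose that $t<L$ and that $d=w^*(t)-w^*(2t)>0$. Then $u=w_t/d$ satisfies the assumptions of Lemma \ref{L:key}. Inequality \eqref{key}, with $\lambda/d$ in place of $\lambda$, gives
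\begin{equation}\label{level}
t\,(f_w(t)-\lambda)_+\le\iint(D^sw_t-\lambda)_+d\pi\quad\text{for }\lambda>0 .
\end{equation}
This inequality is trivial for all other $t>0$. The function $(\cdot-\lambda)_+$ is superadditive on $[0,\infty)$. Hence, by \eqref{trunc},
\[
\sum_{k\in\mathbb Z}2^kt\,(f_w(2^kt)-\lambda)_+\le\iint(D^sw-\lambda)_+d\pi .
\]
Integration over $t\in(1,2)$ with respect to $dt/t$ yields
\[
\int_0^L(f_w-\lambda)_+dt\le\iint(D^sw-\lambda)_+d\pi\quad\text{for }\lambda>0 .
\]
Every Young function is an increasing limit of positive linear combinations of the functions $(\cdot-\lambda)_+$, whence \eqref{rearrA}. Inequality \eqref{major} follows from the identity $\int_0^tf^*=\inf_{\lambda>0}\big(\lambda t+\int(f-\lambda)_+\big)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:red}]
Let $w$ be admissible. Then $w^*$ vanishes on $[L,\infty)$ and tends to $0$ at infinity. For $0<t<L/2$,
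\[
w^*(4t)\log2\le\int_{2t}^{4t}w^*(r)\frac{dr}r=\int_{2t}^L\big(w^*(r)-w^*(2r)\big)\frac{dr}r\le\frac2{c_0}\int_t^L\frac{f_w(2r)}{I(r)}\,dr .
\]
By \eqref{hardy} and the boundedness of dilations, $\|w\|_{Y(\Omega)}\le CM\|f_w\|_{X(0,|\Omega|)}$. The conclusion follows from \eqref{major}.
\end{proof}

\section{Sobolev embeddings: fractional Maz'ya classes}\label{S:emb}

For $\nu\in[\frac ns,\infty)$, we denote by $\mathcal J_\nu$ the class of measurable sets $\Omega\subset\rn$ such that
\begin{equation}\label{class}
I_{s,\Omega}(t)\ge c_\Omega\,t^{1-\frac1\nu}\quad\text{for }t\in(0,L),
\end{equation}
for some $c_\Omega>0$. From now on, constants may also depend on $\Omega$ and on the exponents involved.

\begin{theorem}{\rm\bf[Isoperimetric and Orlicz--Sobolev inequalities]}\label{T:main}
Let $\Omega\subset\rn$ be measurable and let $\nu\in[\frac ns,\infty)$. The following properties are equivalent.

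\noindent{\rm(i)} $\Omega\in\mathcal J_\nu$.

\noindent{\rm(ii)} For every Young function $A$ satisfying \eqref{condA}, there is a constant $C$ such that
\[
\|u-\med(u)\|_{L(\widehat A,\nu)(\Omega)}\le C|u|_{s,A,\Omega}\quad\text{for }u\in\mathcal M_d(\Omega).
\]
{\rm(iii)} For every Young function $A$ satisfying \eqref{condA}, there is a constant $C$ such that
\[
\|u-\med(u)\|_{L^{A_\nu}(\Omega)}\le C|u|_{s,A,\Omega}\quad\text{for }u\in\mathcal M_d(\Omega).
\]
Under \eqref{class}, one can take $C=C(n,s,\nu)/c_\Omega$, independently of $A$.
\end{theorem}

For $\nu=n/s$, these targets are optimal on a ball by \cite[Theorem 8.1]{ACPS}. For larger $\nu$ we have the following result.

\begin{theorem}{\rm\bf[Optimal target spaces]}\label{T:opt}
Let $\nu>\frac ns$, and let $A$ be a Young function satisfying \eqref{condA} and $I_\infty(A)<\max\{\nu,p_0\}$. There is a bounded open set $\Omega\in\mathcal J_\nu$, depending only on $n$, $s$ and $\nu$, such that $L(\widehat A,\nu)(\Omega)$ is the smallest rearrangement-invariant space, and $L^{A_\nu}(\Omega)$ the smallest Orlicz space, containing $V^{s,A}(\Omega)$.
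\end{theorem}

\begin{example}
Let $\Omega\in\mathcal J_\nu$. If $1\le p<\nu$, then
\[
\|u-\med(u)\|_{L^{\frac{\nu p}{\nu-p},p}(\Omega)}\le C|u|_{s,p,\Omega},
\]
and this Lorentz space is optimal in the class $\mathcal J_\nu$. If $p>\nu$ and $|\Omega|<\infty$, Theorem \ref{T:red} and H\"older's inequality show that $V^{s,p}(\Omega)\subset L^\infty(\Omega)$.
\end{example}

Here are the members of $\mathcal J_\nu$ that we shall use. If $n\ge2$, there is a unique $\beta\in[1,\frac1{1-s})$ such that
\begin{equation}\label{beta}
\nu=\frac Q\gamma,\qquad\text{where }Q=1+\beta(n-1),\quad\gamma=1-\beta(1-s).
\end{equation}
The associated cusp is
\[
\Omega_1=\{(x',x_n):0<x_n<1,\ |x'|<x_n^\beta\}.
\]
If $n\ge1$ and $\nu>n/s$, we also define
\[
\Omega_2=B(-e_1,1)\cup\bigcup_{k\ge k_0}B_k,\qquad \Omega_3=\bigcup_{k\ge0}B(2\varrho_ke_1,\varrho_k).
\]
In $\Omega_2$, the ball $B_k$ has center $2^{-k}e_1$ and measure $2^{-ks\nu}$, and $k_0$ is so large that its radius is at most $2^{-k-3}$. In $\Omega_3$, the radii obey $\varrho_{k+1}=\varrho_k^{s\nu/n}$, and $\varrho_0$ is so small that $\varrho_{k+1}\le\varrho_k/6$.

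\begin{proposition}\label{P:sets}
{\rm(i)} Let $n\ge2$. Every bounded open set of class $C^{0,1/\beta}$, in particular $\Omega_1$, belongs to $\mathcal J_\nu$, with $\nu$ given by \eqref{beta}.

\noindent{\rm(ii)} If $\nu>n/s$, the sets $\Omega_2$ and $\Omega_3$ belong to $\mathcal J_\nu$.
\end{proposition}

Thus Theorem \ref{T:main} applies to H\"older domains. For inequalities in Lebesgue norms on such domains, see \cite{Bes,DD}.

\begin{proof}
Since $P_s(E;\Omega)\ge|E||\Omega\setminus E|(\operatorname{diam}\Omega)^{-n-s}$, we need only consider sets $E$ of small measure $t$.

(i) Let $Z\subset\Omega$ be the product of an $(n-1)$-dimensional cube of side $\ell$ and an interval of length $b\ge\ell$. We first show that
\begin{equation}\label{tube}
\min\{|E\cap Z|,|Z\setminus E|\}\le Cb\,\ell^{s-1}P_s(E\cap Z;Z).
\end{equation}
Cut $Z$ into congruent consecutive boxes $Z_i$ of height between $\ell$ and $2\ell$, and let $\alpha_i$ be the mean of $\chi_E$ on $Z_i$. Both $\int_{Z_i}|\chi_E-\alpha_i|$ and $|Z_i||\alpha_i-\alpha_{i+1}|$ are at most $C\ell^s\iint_{Z_i\times Z}D^s\chi_E\,d\pi$. There are at most $b/\ell$ boxes, so $\int_Z|\chi_E-\alpha_1|$ is bounded by the right-hand side of \eqref{tube}. This integral dominates the left-hand side.

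The set $\Omega$ is covered by finitely many, say $J$, sets which in suitable orthonormal coordinates have the form $\{x'\in S_0,\ 0<\delta(x)<d_1\}$. Here $S_0$ is a cube, $\delta(x)=\varphi(x')-x_n$ with $\varphi\in C^{0,1/\beta}$, and the same set with $2d_1$ in place of $d_1$ lies in $\Omega$. Away from the boundary we take $\varphi$ constant. Fix one of these sets, and let $K=24J$.

For small $d>0$, split $S_0$ into congruent cubes $S$ of side $\ell\le d$, comparable to $d^\beta$, on which the oscillation of $\varphi$ is at most $d/2$. For $x'\in S$ put $\zeta(x)=\inf_S\varphi-x_n$, so that $\zeta\le\delta\le\zeta+d/2$. The tube $Z=\{x'\in S,\ 0<\zeta<Kd\}$ contains the layer $\{x'\in S,\ d<\delta\le2d\}$, whose measure is $|Z|/K$. If $|E\cap Z|\le|Z|/2$, we apply \eqref{tube}. Otherwise, $|E\cap Z\cap\{\zeta>Kd/4\}|\ge|Z|/4$. Summing over $S$, we obtain
\[
|E\cap\{d<\delta\le2d\}|\le Cd^\gamma P_s(E;\Omega)+\tfrac4K\big|E\cap\{\tfrac{Kd}4<\delta<2Kd\}\big| .
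\]
Given a small $d_0$, summation over $d=2^{-j}d_0$, $j\ge1$, gives
\[
|E\cap\{0<\delta\le d_0\}|\le Cd_0^\gamma P_s(E;\Omega)+\tfrac{12}Kt .
\]
Now use the cubes corresponding to $d=d_0$. The set $\{d_0<\delta<d_1\}$ is covered by disjoint tubes $\{x'\in S,\ kd_0<\zeta\le(k+1)d_0\}$ contained in $\Omega$, of measure comparable to $d_0^Q$. Choose $d_0=Ct^{1/Q}$ so that this measure is at least $2t$. By \eqref{tube}, $|E\cap\{d_0<\delta<d_1\}|\le Cd_0^\gamma P_s(E;\Omega)$. Adding the estimates for the $J$ sets yields $t\le Ct^{\gamma/Q}P_s(E;\Omega)+t/2$, as required.

(ii) We claim that for each $x\in\Omega$ there is a ball $B\subset\Omega$, of radius $r$, such that
\[
|B|\ge2t,\qquad r^s\le Ct^{1/\nu},\qquad\dist(x,B)\le Cr .
\]
This gives $\int_{\Omega\setminus E}|x-y|^{-n-s}dy\ge cr^{-s}\ge ct^{-1/\nu}$, and it remains to integrate over $x\in E$. (In $\rn$, a pointwise bound of this kind is used in \cite{SV}.)

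If the component containing $x$ has measure at least $2t$, take $B$ inside it with $|B|=2t$. Suppose that this is not the case. In $\Omega_2$, we then have $x\in B_k$ with $2^{-k}<r:=(2t)^{1/(s\nu)}$, and we take $B=B(-re_1,r)$. In $\Omega_3$, we take the last ball $B(2\varrho_ke_1,\varrho_k)$ of measure at least $2t$, and note that $\varrho_k^s=\varrho_{k+1}^{n/\nu}\le Ct^{1/\nu}$.
\end{proof}

The next lemma provides trial functions on the cusp. Let
\[
t_k=|\Omega_1\cap\{x_n<2^{-k}\}|=2^{-kQ}|\Omega_1|,\qquad \psi_k(x)=\min\{1,(2-2^{k+1}x_n)_+\}.
\]

\begin{lemma}\label{L:cusp}
Let $n\ge2$ and $1\le p\le p_0$. Set $b_k=1$ if $p<p_0$, and $b_k=k+1$ if $p=p_0$. Given numbers $f_k\ge0$, let $u=\sum_{k\ge0}f_kt_k^{1/\nu}\psi_k$. Then
\begin{equation}\label{cusp1}
|u|_{s,p,\Omega_1}^p\le C\sum_kb_kt_kf_k^p,
\end{equation}
and
\begin{equation}\label{cusp2}
u^*(2^{-Q}t)\ge\sum_{i=0}^kf_it_i^{1/\nu}\quad\text{for }0<t<t_k .
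\end{equation}
\end{lemma}

\begin{proof}
Inequality \eqref{cusp2} holds since $\psi_0=\dots=\psi_k=1$ on a set of measure $t_{k+1}$. Let $F_k=\Omega_1\cap\{2^{-k-1}\le x_n<2^{-k}\}$ and $\ell_k=2^{-k\beta}$. For $x\in F_k$ and $y\in F_k\cup F_{k+1}$, we have $|u(x)-u(y)|\le C\ell_k^{s-1}(f_k+f_{k+1})|x-y|$. Moreover,
\[
\int_{F_k\cup F_{k+1}}|x-y|^{p(1-s)-n}dy\le C\ell_k^{p(1-s)}+C\ell_k^{n-1}\int_{\ell_k}^1r^{p(1-s)-n}dr\le Cb_k\ell_k^{p(1-s)} .
\]
These pairs contribute at most $Cb_kt_k(f_k+f_{k+1})^p$ to $|u|^p_{s,p,\Omega_1}$.

If $x\in F_k$ and $y\in F_j$ with $j\le k-2$, then $|x-y|\ge2^{-j-2}$. Since
\begin{equation}\label{exponents}
p\gamma+Q-n-sp=(\beta-1)\big(n-1-p(1-s)\big)\ge0,
\end{equation}
we have $t_j2^{j(n+sp)}\le Ct_j^{-p/\nu}$. Hence these pairs contribute at most
\[
Ct_k\Big(\sum_{i=j}^kf_i(t_i/t_j)^{1/\nu}\Big)^p\le Ct_k\sum_{i=j}^kf_i^p(t_i/t_j)^{1/\nu}.
\]
Summing the geometric series in $j\le i$ and $k\ge i$ gives \eqref{cusp1}.
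\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Property (ii) follows from (i) by Theorem A and Theorem \ref{T:red}, applied with $I(t)=c_\Omega t^{1-1/\nu}$. Property (iii) follows from (ii) by Theorem A. Finally, if $A(t)=t$, then $A_\nu(t)=t^{\nu/(\nu-1)}$, and the choice $u=\chi_E$ in (iii) gives (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:opt}]
We take $\Omega=\Omega_1$ if $\nu\le p_0$, which forces $n\ge2$, and $\Omega=\Omega_2$ otherwise. Let $Y(\Omega)$ be a rearrangement-invariant space containing $V^{s,A}(\Omega)$. By Theorem A, it suffices to show that $H_\nu f\in\overline Y(0,|\Omega|)$ for every nonnegative $f\in L^A(0,|\Omega|)$. We are free to multiply $f$ by a small constant.

Assume that $\nu\le p_0$. Let $f_k$ be the mean of $f$ on $(t_{k+1},t_k)$. By Jensen's inequality, we may assume that $\sum_kt_kA(f_k)<\infty$. For the function $u$ of Lemma \ref{L:cusp}, inequality \eqref{cusp2} gives $H_\nu f(t)\le Cu^*(2^{-Q}t)$. It remains to prove that $u\in V^{s,A}(\Omega)$.

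Choose $I_\infty(A)<q<p<p_0$. Given $\lambda>0$, write $u=u_1+u_2$, where $u_1$ collects the terms with $f_k>\lambda$. Then $(D^su-\lambda)_+\le D^su_1+\lambda^{1-p}(D^su_2)^p$. By \eqref{cusp1}, with exponents $1$ and $p$,
\[
\iint(D^su-\lambda)_+d\pi\le C\sum_kt_k\min\{f_k,\lambda^{1-p}f_k^p\}.
\]
With $\tau_0$ as in \eqref{index}, we have $A(r)\le a(\tau_0)r+\int_{[\tau_0,\infty)}(r-\lambda)_+da(\lambda)$. For $r\ge\tau_0$, the inequality $ra(r)\le A(2r)$ and \eqref{index} give
\[
\int_{[\tau_0,\infty)}\min\{r,\lambda^{1-p}r^p\}\,da(\lambda)\le A(2r)+\sum_{i\ge0}2^{-ip}A(2^{i+2}r)\le CA(r).
\]
For $r<\tau_0$ the left-hand side is bounded, by monotonicity. Therefore
\[
\iint A(D^su)\,d\pi\le C\sum_kt_k\big(1+f_k+A(f_k)\big)<\infty .
\]

Assume now that $\nu>p_0$, so that $I_\infty(A)<\nu$. The function $g=H_\nu f$ is non-increasing, and by Theorem A we may assume that $\int_0^{|\Omega|}A(4t^{-1/\nu}g(t))\,dt<\infty$. Let $m_k=|B_k|$ and $u=\sum_kg(m_{k+1})\chi_{B_k}$. Then $u^*\ge g$ on $(0,m_{k_0})$. Since $\dist(B_k,\Omega\setminus B_k)\ge2^{-k-2}$,
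\[
\iint A(D^su)\,d\pi\le C\sum_km_k\int_{2^{-k-2}}^\infty A\big(g(m_{k+1})r^{-s}\big)\frac{dr}r\le C\sum_km_kA\big(4m_k^{-1/\nu}g(m_{k+1})\big).
\]
The last sum is finite, by comparison with the integrals of $A(4t^{-1/\nu}g(t))$ over $(m_{k+2},m_{k+1})$. Hence $u\in Y(\Omega)$, and $g\in\overline Y(0,|\Omega|)$.
\end{proof}

\section{Sobolev embeddings: the borderline case}\label{S:border}

Let $|\Omega|<\infty$ and $p>n/s$, and set $\ell(t)=\log(e|\Omega|/t)$. We define the space $Z_p(\Omega)$ through
\[
\|u\|_{Z_p(\Omega)}^p=\int_0^{|\Omega|}u^*(t)^p\,\Lambda_p(t)\frac{dt}t .
\]
The weight $\Lambda_p$, and an associated Orlicz space $O_p$, are as follows:
\[
\begin{array}{lll}
\Lambda_p=\ell^{-p},&O_p=\exp L^{\frac p{p-1}}&\text{if }p<p_0,\\[2pt]
\Lambda_p=\ell^{1-p},&O_p=\exp L^{\frac p{p-2}}&\text{if }p=p_0,\\[2pt]
\Lambda_p=\ell^{-1}(\log(e\ell))^{-p},\quad&O_p=\exp\exp L^{\frac p{p-1}}\quad&\text{if }p>p_0 .
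\end{array}
\]
If $p=p_0$, then $n\ge2$, and hence $p>2$. In each case $\Lambda_p(t)/t$ is integrable and equivalent to a decreasing function, so $Z_p(\Omega)$ is a rearrangement-invariant space, up to an equivalent norm.

\begin{theorem}{\rm\bf[Optimal borderline embeddings]}\label{T:border}
Let $p>\frac ns$. If $\Omega\in\mathcal J_p$ has finite measure, then
\begin{equation}\label{border}
\|u-\med(u)\|_{O_p(\Omega)}\le C\|u-\med(u)\|_{Z_p(\Omega)}\le C'|u|_{s,p,\Omega}
\end{equation}
for every $u\in V^{s,p}(\Omega)$. There is a bounded open set $\Omega\in\mathcal J_p$ such that $Z_p(\Omega)$ is the smallest rearrangement-invariant space, and $O_p(\Omega)$ the smallest Orlicz space, containing $V^{s,p}(\Omega)$.
\end{theorem}

Fix $\Omega$ as in the first assertion and an admissible $w\in V^{s,p}(\Omega)$. Put
\[
\alpha_k=w^*(2^{-k}L),\qquad \mathcal E(i,k)=|w_{\alpha_i,\alpha_k}|^p_{s,p,\Omega}\quad\text{for }0\le i\le k .
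\]
Thus $\alpha_0=0$. By \eqref{trunc}, $\mathcal E$ is a superadditive function of the interval $(i,k)$. Multiplying \eqref{level} by $\lambda^{p-2}$ and integrating in $\lambda$, we obtain
\begin{equation}\label{basic}
(\alpha_k-\alpha_{k-1})^p\le C\mathcal E(k-1,k)\quad\text{for }k\ge1 .
\end{equation}
The following lemma improves this estimate: either one step is expensive, or many steps are controlled at once.

\begin{lemma}\label{L:dich}
There exist $\delta\in(0,\frac12)$, an integer $k_0\ge2/\delta$ and a constant $C$, all independent of $w$, with the following property. For every $k\ge k_0$, at least one of the inequalities
\begin{align}
(\alpha_k-\alpha_i)^p&\le C\mathcal E(i,k),&&\text{where }i=\lceil(1-\delta)k\rceil,\label{jump}\\
\mu_k(\alpha_k-\alpha_{k-1})^p&\le C\mathcal E(k-1,k),&&\text{where }\mu_k=\int_1^{2^{\delta k}}\xi^{p-p_0-1}d\xi,\label{step}
\end{align}
holds.
\end{lemma}

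\begin{proof}
We may assume that $\alpha_k>\alpha_{k-1}$. We apply \eqref{keyfine} with
\[
t=2^{-k}L,\qquad u=\frac{w_{\alpha_{k-1},\alpha_k}}{\alpha_k-\alpha_{k-1}},\qquad \lambda=\xi t^{-1/p},\quad 1\le\xi\le2^{\delta k}.
\]
Let $U=\{u>0\}$, $F=\{w>\alpha_i\}$ and $\vartheta=tR^{-n}$. Then $|U|\le2t$ and $|F|\le2^{\delta k}t$. Consequently,
\[
\int_UT\,dx\le C2^{\delta k}\vartheta\,\lambda t+P,\qquad\text{where }P=\int_U\int_{\Omega\setminus F}\frac{dy\,dx}{|x-y|^{n+s}} .
\]
We also have $\lambda t\le2^{\delta k}t^{1-1/p}$ and $\vartheta\le C2^{-k(1-\frac n{sp}-\frac{\delta n}s)}$. Since $sp>n$, we can fix $\delta$ so small that $2^{2\delta k}(\vartheta+\vartheta^\sigma)\to0$ as $k\to\infty$, uniformly in $\xi$. For $k\ge k_0$, with $k_0$ large, the terms containing $\vartheta$ are absorbed in the left-hand side of \eqref{keyfine}, which is at least $ct^{1-1/p}$. With $\Gamma=G(\lambda)/(\lambda t)$, we are left with
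\[
1\le C\xi(\Gamma+\Gamma^\sigma)+Ct^{\frac1p-1}P .
\]
The last term does not depend on $\xi$. If it is at most $\frac12$, then $\Gamma\ge c\,\xi^{-p_0}$ for all $\xi\in[1,2^{\delta k}]$. Hence
\[
|u|^p_{s,p,\Omega}=p(p-1)\int_0^\infty G(\lambda)\lambda^{p-2}d\lambda\ge c\mu_k,
\]
and \eqref{step} holds.

Otherwise, $P\ge ct^{1-1/p}$. For each $r>0$, splitting the integral at $|x-y|=r$ gives
\[
P\le r^{s(p-1)}\int_U\int_{\Omega\setminus F}\frac{dy\,dx}{|x-y|^{n+sp}}+Ctr^{-s}.
\]
Taking for $r^s$ a large multiple of $t^{1/p}$, we see that the last double integral is at least $c$. Note that $i\le k-1$. The function $w_{\alpha_i,\alpha_k}$ vanishes outside $F$ and is at least $\alpha_{k-1}-\alpha_i$ on $U$. Therefore $(\alpha_{k-1}-\alpha_i)^p\le C\mathcal E(i,k)$. Together with \eqref{basic}, this proves \eqref{jump}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:border}]
We first prove that $\|w\|_{Z_p(\Omega)}\le C|w|_{s,p,\Omega}$. If $p<p_0$, this follows from \eqref{basic} and the discrete Hardy inequality, which give $\sum_k(\alpha_k/k)^p\le C|w|^p_{s,p,\Omega}$.

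Let $p\ge p_0$. Set $k_{-1}=0$ and $k_{m+1}=\lfloor k_m/(1-\delta)\rfloor$ for $m\ge0$. Then $(1+\delta/2)k_m\le k_{m+1}\le2k_m$. If $k_m<k\le k_{m+1}$, the index $i$ in \eqref{jump} lies in $[k_{m-1},k_m]$. Let $k$ be the largest index in $(k_m,k_{m+1}]$ for which \eqref{jump} holds, or $k=k_m$ if there is none. Estimate $\alpha_k-\alpha_{k_m}$ by \eqref{jump}, and $\alpha_{k_{m+1}}-\alpha_k$ by \eqref{step} and H\"older's inequality. With $d_m=\alpha_{k_m}$, we obtain
\[
(d_{m+1}-d_m)^p\le C\bigg(1+\Big(\sum_{k_m<j\le k_{m+1}}\mu_j^{-\frac1{p-1}}\Big)^{p-1}\bigg)\mathcal E(k_{m-1},k_{m+1}).
\]
Moreover, $\sum_m\mathcal E(k_{m-1},k_{m+1})\le2|w|^p_{s,p,\Omega}$, and $d_0\le C|w|_{s,p,\Omega}$ by \eqref{basic}.

If $p>p_0$, then $\mu_j$ grows exponentially, and the factor in large parentheses is bounded. If $p=p_0$, then $\mu_j$ is a multiple of $j$, and that factor is at most $Ck_m^{p-2}$. The discrete Hardy inequality, in its classical form and with geometrically decaying weights respectively, yields
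\[
\sum_m\frac{d_m^p}{(m+1)^p}\le C|w|^p_{s,p,\Omega}\ \text{ if }p>p_0,\qquad \sum_mk_m^{2-p}d_m^p\le C|w|^p_{s,p,\Omega}\ \text{ if }p=p_0 .
\]
On the interval $(2^{-k_{m+1}}L,2^{-k_m}L)$ we have $w^*\le d_{m+1}$. The integral of $\Lambda_p(t)/t$ over this interval is comparable to $(m+1)^{-p}$ and to $k_m^{2-p}$, respectively. The second inequality in \eqref{border} follows.

Let $\phi(t)$ be the norm in $Z_p$ of the characteristic function of a set of measure $t$. In the three cases, $1/\phi$ is comparable to $\ell^{1-1/p}$, $\ell^{1-2/p}$ and $(\log(e\ell))^{1-1/p}$. Thus $1/\phi\in O_p$, and $\phi$ is also comparable to the fundamental function of $O_p$. Since $u^*\le\|u\|_{Z_p}/\phi$, the first inequality in \eqref{border} follows. If an Orlicz space contains $Z_p$, its fundamental function is at most $C\phi$. Its Young function is then dominated near infinity by that of $O_p$, so it contains $O_p$.

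It remains to prove the optimality of $Z_p$. We use the sets of Section \ref{S:emb} with $\nu=p$. Given $g\in Z_p(\Omega)$, it suffices to find $u\in V^{s,p}(\Omega)$ such that $g^*(t)\le2u^*(ct)$ for small $t$. For a nonnegative non-decreasing sequence $(g_k)_{k\ge0}$, note that
\begin{equation}\label{seq}
\sum_{i=0}^kh_i\ge\frac{g_k}2,\qquad\text{where }h_i=\frac{g_{2i}}{i+1}.
\end{equation}

If $p\le p_0$, take $\Omega=\Omega_1$ and $g_k=g^*(t_{k+1})$. Since $g\in Z_p$, we have $\sum_kb_k(k+1)^{-p}g_k^p<\infty$, whence $\sum_kb_kh_k^p<\infty$. By Lemma \ref{L:cusp} and \eqref{seq}, the function $u=\sum_kh_k\psi_k$ has the required properties.

If $p>p_0$, take $\Omega=\Omega_3$ and $g_k=g^*(\omega_n\varrho_{k+1}^n)$. The sequence $\log(1/\varrho_k)$ is geometric, so $\sum_k(k+1)^{-p}g_k^p<\infty$ and $\sum_kh_k^p<\infty$. Let $u=\sum_{i\le k}h_i$ on the $k$-th ball. By \eqref{seq}, $g^*\le2u^*$ near $0$. For $j<k$, the $j$-th and $k$-th balls are at distance at least $\varrho_j/2$, and $\varrho_j^{sp}=\varrho_{j+1}^n$. Consequently,
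\[
|u|^p_{s,p,\Omega}\le C\sum_{j<k}\Big(\frac{\varrho_k}{\varrho_{j+1}}\Big)^n\Big(\sum_{i=j+1}^kh_i\Big)^p\le C\sum_{j<k}6^{j-k}(k-j)^{p-1}\sum_{i=j+1}^kh_i^p\le C\sum_ih_i^p .
\]
Hence $u\in V^{s,p}(\Omega)$.
\end{proof}

\section{Embeddings on an individual set: case $p(1-s)>n-1$}\label{S:single}

The optimality results above refer to classes of sets. When $p(1-s)>n-1$, the embeddings of each single set can be read off from the measure of balls. Let
\[
\Phi(x,r)=\int_\Omega\frac{dy}{(r+|x-y|)^{n+sp}} .
\]

\begin{theorem}{\rm\bf[Characterization through balls]}\label{T:single}
Let $\Omega\subset\rn$ be bounded and measurable, and let $1\le p<q<\infty$, with $p(1-s)>n-1$. The following properties are equivalent.

\noindent{\rm(i)} $\|u-\med(u)\|_{L^q(\Omega)}\le C|u|_{s,p,\Omega}$ for all $u\in V^{s,p}(\Omega)$.

\noindent{\rm(ii)} $\|u-\med(u)\|_{L^{q,p}(\Omega)}\le C|u|_{s,p,\Omega}$ for all $u\in V^{s,p}(\Omega)$.

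\noindent{\rm(iii)} There is $c>0$ such that $V(x,r)^{1-\frac pq}\,\Phi(x,r)\ge c$ for a.e. $x\in\Omega$ and all $r>0$ with $V(x,r)\le L$.
\end{theorem}

\begin{remark}
The equivalence fails when $p(1-s)<n-1$. Indeed, consider $\Omega_1$ with $\nu>\max\{p,n/s\}$, and let $\frac1q=\frac1p-\frac1\nu$. Property (i) holds by Theorem \ref{T:main}. On the other hand,
\[
V(0,r)^{1-\frac pq}\Phi(0,r)\le Cr^{p\gamma}\big(r^{Q-n-sp}+\log\tfrac1r\big)\to0\quad\text{as }r\to0,
\]
by \eqref{exponents}. Since the left-hand side is continuous in the center of the ball, (iii) fails.
\end{remark}

\begin{proof}[Proof of Theorem \ref{T:single}]
Clearly (ii) implies (i). Assume (iii). Let $w$ be admissible, $0<t\le L/4$ and $U=\{w>w^*(2t)\}$. Given $x\in\Omega$, choose $r$ with $V(x,r)=4t$. Since $|U|\le2t\le|\Omega(x,r)\setminus U|$, the contribution of $U$ to $\Phi(x,r)$ is at most $2^{n+sp}$ times that of $\Omega\setminus U$. Thus
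\[
\int_{\Omega\setminus U}\frac{dy}{|x-y|^{n+sp}}\ge c\,\Phi(x,r)\ge c\,t^{\frac pq-1}\quad\text{for a.e. }x\in\Omega .
\]
The integral obeys the same bound for $L/4<t<L$, because $\Omega$ is bounded and $|\Omega\setminus U|\ge L$. Integration over $\{w\ge w^*(t)\}$ gives $t^{p/q}(w^*(t)-w^*(2t))^p\le C|w_t|^p_{s,p,\Omega}$, with $w_t$ as in \eqref{level}. Sum over $t=2^{-k}L$, $k\ge1$. Property (ii) follows from \eqref{trunc} and the discrete Hardy inequality.

Now assume (i). Let $V=V(x,r)\le L$ and $\rho=r/7$, and let $S$ be the set given by Lemma \ref{L:cut} with $z=x$. The function
\[
u(y)=\frac{|S\cap(|y-x|,\infty)|}{|S|}
\]
equals $1$ on $\Omega(x,5\rho)$, vanishes outside $\Omega(x,6\rho)$, and has median $0$. If $y,y'\in\Omega(x,r)$ and $|y-x|\le|y'-x|$, then
\[
|u(y)-u(y')|^p\le Cr^{-p}|y-y'|^{p-1}\int_S\chi_{\{|y-x|<\xi<|y'-x|\}}\,d\xi .
\]
Fix $\xi\in S$. By \eqref{thin}, those of these pairs with $|y-x|<\xi<|y'-x|$ and $|y-y'|<\delta$ form a set of measure at most $C(V\delta/r)^2$. Since $p-1-n-sp>-2$, we can sum over dyadic $\delta\le2r$ and obtain
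\[
|u|^p_{s,p,\Omega(x,r)}\le CV^2r^{-n-sp}\le CV\Phi(x,r).
\]
The pairs with $y\in\Omega(x,6\rho)$ and $y'\notin B(x,r)$ also contribute at most $CV\Phi(x,r)$ to $|u|^p_{s,p,\Omega}$. Hence, by (i),
\begin{equation}\label{test}
V(x,r/2)^{p/q}\le CV(x,r)\Phi(x,r).
\end{equation}
Let $\Psi(r)=V(x,r)^{1-p/q}\Phi(x,r)$, and define $D>2^n$ by $D^{1-p/q}=2^{n+sp}$. If $V(x,r)\le DV(x,r/2)$, then \eqref{test} gives $\Psi(r)\ge c$. Otherwise $\Psi(r)\ge\Psi(r/2)$, because $\Phi(x,r/2)\le2^{n+sp}\Phi(x,r)$. If $x$ is a density point of $\Omega$, the first alternative occurs after finitely many halvings of $r$. This proves (iii).
\end{proof}

\end{document}
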